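\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exact rate of convergence in the entropic free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove expansions of every order for the density, the free entropy and the free Fisher information in the free CLT, under tail conditions which are necessary and sufficient. For every law of finite variance we give an explicit sequence that is asymptotically equivalent to the free entropy deficit of the normalized sums.
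\end{abstract}

\maketitle

\section{Introduction}

Normalized sums of free identically distributed random variables converge to the semicircle law \cite{Vo85,Ma}, and they do so in a very strong sense. Even for discrete summands the sums eventually have continuous densities. These converge uniformly, and the free entropy and the free Fisher information converge too \cite{BV,Wa}. Background can be found in \cite{HP}. Chistyakov and G\"otze \cite{CG13,CG11,CG17} computed the corrections up to order $1/n$, most recently for summands with a finite fourth moment.

Here we treat all orders and all laws with finite variance. The main tool is a representation of the entropy and the Fisher information as area integrals over the range of the subordination function. In these integrals the large values of the summands enter, to first order, through an explicit kernel.

The statements and the comparison with earlier work are in Section~2. Section~3 collects auxiliary results, Section~4 studies measures close to the semicircle law, and Section~5 deals with truncation. The density is expanded in Section~6, the entropy and the Fisher information in Section~7. Section~8 gives the exact rate for an arbitrary law.

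\section{Results}

Let $X$ have law $\mu$, mean $0$ and variance $1$. Its moments and free cumulants, when they exist, are $m_k$ and $\kappa_k$; thus $\kappa_3=m_3$ and $\kappa_4=m_4-2$. Let $\mu_n$ be the law of $(X_1+\dots+X_n)/\sqrt n$, where the $X_j$ are free copies of $X$. For large $n$ it has a continuous bounded density $p_n$ \cite{Wa}. The semicircle law $\mu_w$ has density $p_w(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Its orthonormal polynomials $V_k$ are given by $\sum_{k\ge0}V_k(x)s^k=(1-xs+s^2)^{-1}$.

For an integer $l\ge2$ with $\E|X|^l<\infty$ put
\[
L_l=n^{-(l-2)/2}\,\E\Big[|X|^l\min\Big(1,\frac{|X|}{\sqrt n}\Big)\Big],\qquad
T=\E\big[X^2;\,|X|>\tfrac14\sqrt n\big].
\]
We always take $n$ sufficiently large, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\mu$ and $l$. Note that $T+n^{-(l-1)/2}\lesssim L_l=o(n^{-(l-2)/2})$, and that $L_l\le n^{-(l-1)/2}\,\E|X|^{l+1}$.

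A two-term expansion of $p_n$ was proved in \cite{CG13} for bounded $X$. It was extended in \cite{CG11} to $m_8<\infty$, with remainder of order $n^{-6/5}$, and in \cite{CG17} to $m_4<\infty$, with remainder $o(1/n)$. G\"otze and Reshetenko \cite{GR} obtained further terms on compact subintervals of $(-2,2)$, assuming at least nine moments and a restriction on the support. The following expansion has arbitrary order and holds on the whole line.

\begin{theorem}\label{th:dens}
Let $l\ge2$ and $\E|X|^l<\infty$. There are polynomials $P_1,\dots,P_{l-2}$ and numbers $A_n,B_n$, which are polynomials in $n^{-1/2}$ of degree at most $l-2$, all determined by $\kappa_3,\dots,\kappa_l$, such that
\[
B_n\,p_n(A_n+B_nx)=\Big(1+\sum_{j=1}^{l-2}\frac{P_j(x)}{n^{j/2}}\Big)p_w(x)+\rho_n(x),\qquad x\in\R,
\]
where
\begin{gather}
|\rho_n(x)|\lesssim\frac{L_l}{(4-x^2)_++L_l^{2/3}},\label{eq:pt}\\
n\,\Pp(|X|>6\sqrt n)\lesssim\int_\R|\rho_n(x)|\,dx\lesssim L_l.\label{eq:L1}
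\end{gather}
\end{theorem}

For $l=2$ we have $A_n=0$ and $B_n=1$. For $l=4$,
\[
A_n=\frac{\kappa_3}{\sqrt n},\quad B_n=1+\frac{\kappa_4-\kappa_3^2}{2n},\quad
P_1=-\kappa_3x,\quad P_2=(2\kappa_3^2-\kappa_4)(x^2-1).
\]
This is the approximation of Chistyakov and G\"otze. Its error in $L_1$ is therefore $O(n^{-3/2})$ as soon as $\E|X|^5<\infty$.

\begin{corollary}\label{cor:dens}
{\rm(i)} Always $\int|p_n-p_w|\,dx\lesssim L_2$ and $\sup|p_n-p_w|\lesssim L_2^{1/3}$.

{\rm(ii)} If $\E|X|^3<\infty$, then $\int|p_n-p_w|\,dx=2|m_3|/(\pi\sqrt n)+o(n^{-1/2})$.

{\rm(iii)} Let $\E|X|^l<\infty$ and $l-2<2\alpha<l-1$. Then $\int|\rho_n|\,dx=O(n^{-\alpha})$ if and only if $\Pp(|X|>r)=O(r^{-2-2\alpha})$ as $r\to\infty$.
\end{corollary}

Part (ii) was known for $m_4<\infty$ \cite{CG17}. For the weaker Kolmogorov distance, a bound of the form (i) was recently proved by Maejima and Sakuma \cite{MS}, also for non-identically distributed summands.

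The free entropy and the free Fisher information \cite{Vo93} of a measure $m$ with density $p$ are
\[
\chi(m)=\iint\log|x-x'|\,m(dx)m(dx')+\frac34+\frac12\log2\pi,\qquad
\Phi(m)=\frac{4\pi^2}3\int p^3\,dx .
\]
Put $D(\mu_n)=\chi(\mu_w)-\chi(\mu_n)$. Wang \cite{Wa} showed that $D(\mu_n)\to0$ and $\Phi(\mu_n)\to1$. The sharpest rates known to us are those of \cite{CG17}: if $m_4<\infty$, then $D(\mu_n)=m_3^2/(6n)+o(1/n)$ and $\Phi(\mu_n)=1+m_3^2/n+o(1/n)$, with remainders $O(n^{-3/2})$ if $m_6<\infty$. Define
\[
\Psi(u)=\frac{u^2-u^{-2}}2-2\log|u|,\qquad \Psi^*(u)=\Big(u-\frac1u\Big)^2\qquad(|u|>1),
\]
and $\Psi=\Psi^*=0$ on $[-1,1]$. Up to a factor, $\Psi$ is the eigenvalue term in the sum rule of Killip and Simon \cite{KS}.

\begin{theorem}\label{th:exp}
Let $l\ge2$ and $\E|X|^l<\infty$. Then
\begin{align*}
D(\mu_n)&=\sum_{1\le j\le(l-1)/2}\frac{C_j}{n^j}+n\,\E\Psi\Big(\frac X{\sqrt n}\Big)+o(T)+O(L_2L_l),\\
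\Phi(\mu_n)-1&=\sum_{1\le j\le(l-1)/2}\frac{C_j^*}{n^j}+n\,\E\Psi^*\Big(\frac X{\sqrt n}\Big)+o(T)+O(L_2L_l),
\end{align*}
where $C_j$ and $C_j^*$ are universal polynomials in $\kappa_3,\dots,\kappa_{2j+1}$. For $l=2$ the $O$-terms can be taken nonnegative. If $\kappa_3=\dots=\kappa_{j+1}=0$, then $C_j=\kappa_{j+2}^2/(2j+4)$ and $C_j^*=\kappa_{j+2}^2$. In particular, $C_1=m_3^2/6$ and $C_1^*=m_3^2$ for every $\mu$.
\end{theorem}

\begin{corollary}\label{cor:exp}
Let $\alpha>0$, and let $l$ be the integer with $l-2<2\alpha\le l-1$.

{\rm(i)} If $\E|X|^l<\infty$, then each of the relations
\[
D(\mu_n)=\sum_{1\le j\le\alpha}\frac{C_j}{n^j}+o(n^{-\alpha}),\qquad
\Phi(\mu_n)=1+\sum_{1\le j\le\alpha}\frac{C_j^*}{n^j}+o(n^{-\alpha})
\]
is equivalent to $\Pp(|X|>r)=o(r^{-2-2\alpha})$. The same is true with $O$ in place of $o$.

{\rm(ii)} Each of the bounds $D(\mu_n)=O(n^{-\alpha})$ and $\Phi(\mu_n)-1=O(n^{-\alpha})$ holds if and only if $\Pp(|X|>r)=O(r^{-2-2\alpha})$ and $\kappa_k=0$ for $3\le k<\alpha+2$.

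{\rm(iii)} If $\Pp(|X|>r)$ is regularly varying with index $-\beta$, $2<\beta<4$, then
\[
D(\mu_n)\sim\frac{8\,n\,\Pp(|X|>\sqrt n)}{\beta(\beta^2-4)},\qquad \Phi(\mu_n)-1\sim\beta D(\mu_n).
\]
\end{corollary}

Thus the expansions of \cite{CG17} hold exactly when $r^4\Pp(|X|>r)\to0$. Part (i) is the free counterpart of the entropic expansion of Bobkov, Chistyakov and G\"otze \cite{BCG}. Their remainder gains a power of $\log n$, and (i) shows that there is no such gain in the free case.

Theorem~\ref{th:exp} does not determine the order of $D(\mu_n)$ for every law, since for irregular tails the term $o(T)$ may dominate. The last theorem does. Let $\varrho(x)=(|x|+\sqrt{x^2-4})/2$ for $|x|\ge2$, and $\varrho(x)=1$ otherwise. Let $\bar X$ be the point nearest to $X$ in the interval $|x|\le\sqrt n+1/\sqrt n$, and put $b_k=n^{1-k/2}\,\E V_k(\bar X)$.

\begin{theorem}\label{th:exact}
For every $\mu\ne\mu_w$ with mean $0$ and variance $1$,
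\[
D(\mu_n)\sim\Lambda_n:=n\,\E\Psi\Big(\frac{\varrho(X)}{\sqrt n}\Big)
+\sum_{k\ge3}\frac1{2k}\min\Big(b_k^2,\frac{|b_k|}{k^3}\Big),\qquad n\to\infty .
\]
\end{theorem}

Informally, the first term accounts for summands large enough to create spectrum outside $[-2,2]$, and the series for the deformation inside. We do not obtain a similar equivalent for $\Phi(\mu_n)-1$ that is valid for every law.

\section{Auxiliary results}

Put $\ve=1/n$, $t=1-\ve$ and $U=X/\sqrt n$. Write $G_m(z)=\int(z-x)^{-1}m(dx)$ for Cauchy transforms. For $S\in\C^+$ let $y=\Im S$, $G(S)=\E(S-U)^{-1}$ and $F=1/G$. By \cite{Ma}, $F(S)=S-\ve g(S)$, where $g=G_{\tau_n}$ and $\tau_n$ is the image under $u\mapsto u/\sqrt n$ of a probability measure depending only on $\mu$. Define
\begin{gather*}
Z(S)=nS-(n-1)F(S)=S+tg(S),\qquad H=(\Im Z)_+,\\
\Omega=\{H>0\}=\Big\{S\in\C^+:\ t\int|S-u|^{-2}\,\tau_n(du)<1\Big\}.
\end{gather*}
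We use the subordination theorem in the following form; see \cite{Bi}, \cite{Wa} and \cite[Section~3]{CG13}.

\begin{proposition}
The function $Z$ maps $\Omega$ conformally onto $\C^+$. Its inverse $S_n$ extends continuously to $\C^+\cup\R$, and $G_{\mu_n}=G\circ S_n$.
\end{proposition}

On $\Omega$ we have $|g|\le t^{-1/2}$ and $|g'|\le1/t$. Since $\tau_n\to\delta_0$, it follows that, uniformly on $\Omega$,
\begin{equation}\label{eq:Om}
\begin{gathered}
|S|\ge1-o(1),\qquad |Z-S|\le1,\qquad y\le\Im F\le y/t,\\
G=S^{-1}+O(\ve|S|^{-2}),\qquad |G'|\lesssim|S|^{-2},\qquad |\Im G|\asymp y|S|^{-2}.
\end{gathered}
\end{equation}
Also $0\le H\le y$ on $\C^+$. The next lemma consists of two classical identities of Littlewood--Paley type. Here $dA$ is area measure.

\begin{lemma}\label{lem:area}
If $m$ is a probability measure with finite variance and bounded density, then
\begin{align*}
\chi(\mu_w)-\chi(m)&=\lim_{N\to\infty}\frac2\pi\iint_{0<\Im z<N}(\Im z)^2\big(|G_m'|^2-|G_{\mu_w}'|^2\big)\,dA,\\
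\Phi(m)&=\frac8\pi\iint_{\C^+}\Im z\,|\Im G_m|\,|G_m'|^2\,dA .
\end{align*}
\end{lemma}

\begin{proof}
In terms of Fourier transforms, $\chi(\mu_w)-\chi(m)=\int_0^\infty(|\hat m|^2-|\hat\mu_w|^2)\,d\xi/\xi$. By Plancherel's theorem,
\[
\int|G_m'(x+iy)|^2dx=2\pi\int_0^\infty\xi^2e^{-2y\xi}|\hat m(\xi)|^2d\xi .
\]
Integration against $y^2dy$ and dominated convergence give the first formula. The second is Green's identity $\int v(x)^3dx=\iint\Im z\,\nabla^2(v^3)\,dA$ for the Poisson integral $v=-\Im G_m$, since $\nabla^2(v^3)=6v|G_m'|^2$.
\end{proof}

The measure $|G_m'|^2dA$ is conformally invariant. A strip of bounded width at height $N$ contributes $O(1/N)$ to the first integral. Hence the cut-off may be imposed in any coordinate that differs from $z$ by $O(1)$ for large $\Im z$. Put $h(s)=\Im(s+1/s)$. Substituting $z=Z(S)$ for $\mu_n$ and $z=S+1/S$ for $\mu_w$, we get
\begin{equation}\label{eq:areaS}
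\begin{aligned}
D(\mu_n)&=\frac2\pi\iint_{\C^+}\big(H^2|G'|^2-h_+(S)^2|S|^{-4}\big)\,dA,\\
\Phi(\mu_n)&=\frac8\pi\iint_{\C^+}H\,|\Im G|\,|G'|^2\,dA .
\end{aligned}
\end{equation}
The first integrand is $O(|S|^{-4})$, because $y^2-H^2\le2$, $y|g|\le1$ and $y^2|g'|\le1$.

Let $\Delta$ be the lower half of the disc of radius $7/4$. For $s\in\Delta$ we write $s=re^{-i\varphi}$ and $\eta=r\sin\varphi$, so that $h=\eta(r^{-2}-1)$. For real $v$ put $e_v(s)=s/(1-vs)-s$. Then
\begin{equation}\label{eq:ker}
\Im e_v=\eta-\frac\eta{|1-vs|^2},\qquad |1-vs|\ge\max(\sin\varphi,|v|\eta).
\end{equation}

\begin{lemma}\label{lem:lin}
Consider the functionals $\frac4\pi\iint h\,\Im k\,dA$ and $\frac8\pi\iint\eta\,\Im k\,dA$, with integration over $\Delta\cap\{r<1\}$. They vanish for $k(s)=s^j$, $j\ge0$, $j\ne1$. They equal $-\frac12$ and $-1$ for $k(s)=s$. They equal $v^{-2}\Psi(v)$ and $v^{-2}\Psi^*(v)$ for $k=e_v$, $v\neq0$.
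\end{lemma}

\begin{proof}
Only the coefficient of $\sin\varphi$ in the Fourier series of $\Im k$ matters. For $e_v$ the Laurent expansions show that it is $0$ if $r|v|<1$, and $r-1/(v^2r)$ if $r|v|>1$. It remains to integrate in $r$.
\end{proof}

\section{Measures close to the semicircle law}

Consider the real Banach space of bounded analytic functions $R$ on $|\zeta|<2$ with real Taylor coefficients, with the supremum norm. Put $R_*(\zeta)=\zeta$ and $K_R(\zeta)=1/\zeta+R(\zeta)$. In this section $R$ lies in a small neighbourhood of $R_*$.

\begin{lemma}\label{lem:W}
There are real numbers $A,B$ and a bounded analytic function $W$ on $|s|<3/2$, with real coefficients and $W(0)=0$, such that
\begin{equation}\label{eq:W}
K_R(W(s))=A+B(s+1/s).
\end{equation}
They depend analytically on $R$ and equal $0,1,s$ at $R=R_*$.
\end{lemma}

\begin{proof}
Apply the analytic implicit function theorem to $s[K_R(W)-A-B(s+1/s)]$, which is a bounded analytic function on $|s|<3/2$. Its derivative in $(A,B,W)$ at the base point is
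\[
(\dot A,\dot B,\dot W)\mapsto(s^2-1)\dot W/s-s\dot A-(s^2+1)\dot B .
\]
This map is bijective: the values of the image at $s=\pm1$ determine $\dot A$ and $\dot B$, and division by $s^2-1$ then determines $\dot W$.
\end{proof}

By Cauchy's estimates, $W$ is univalent on $|s|<7/5$, it covers the disc $|\zeta|\le5/4$, and $|\Im W|\asymp|\Im s|$ there. So the function $A+B(s+1/s)\mapsto W(s)$, $|s|<1$, maps $\C^+$ into $\C^-$ and behaves like $1/z$ at infinity. It is the Cauchy transform of a probability measure $m_R$, and its inverse is $K_R$. Write $BW(s)=\sum_{j\ge0}\beta_js^{j+1}$, where $\beta_0=1$. Putting $s=e^{-i\vartheta}$, we find that the density $q_R$ of $m_R$ satisfies
\begin{equation}\label{eq:q}
B\,q_R(A+Bx)=\sum_{j\ge0}\beta_jV_j(x)\,p_w(x).
\end{equation}
Put $\cE(R)=\chi(\mu_w)-\chi(m_R)$ and $\cF(R)=\Phi(m_R)-1$. Lemma~\ref{lem:area}, with $z=K_R(\zeta)$ and $f=\Im(R-R_*)$, gives
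\begin{equation}\label{eq:areaR}
\begin{aligned}
\cE(R)&=\frac2\pi\iint_\Delta\big((h+f)_+^2-h_+^2\big)\,dA,\\
\cF(R)&=\frac8\pi\iint_\Delta\big((h+f)_+-h_+\big)\,\eta\,dA .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:EF}
The functionals $\cE$ and $\cF$ are analytic and convex. If $R-R_*=\sum_{k\ge1}a_k\zeta^{k-1}$, then, up to $O(\|R-R_*\|^3)$,
\[
\cE(R)=-\frac{a_2}2+\sum_{k\ge2}\frac{a_k^2}{2k},\qquad \cF(R)=-a_2+\sum_{k\ge2}a_k^2 .
\]
\end{lemma}

\begin{proof}
The $\beta_j$ decay geometrically, so $\cF$ is analytic by \eqref{eq:q}. The expansion $\log|2\cos\vartheta-2\cos\vartheta'|=-2\sum_{k\ge1}k^{-1}\cos k\vartheta\cos k\vartheta'$ gives
\[
\cE(R)=-\log B-\frac14+\sum_{k\ge1}\frac{(\beta_k-\beta_{k-2})^2}{2k},\qquad\beta_{-1}=0,
\]
so $\cE$ is analytic too. Convexity is clear from \eqref{eq:areaR}.

Since $|f|\lesssim\|R-R_*\|\eta$, the signs of $h+f$ and $h$ differ only in the layer $|1-r|\lesssim\|R-R_*\|$. The linear terms are given by Lemma~\ref{lem:lin}. The quadratic term of $\cE$ is $\frac2\pi\iint_{r<1}f^2dA$. That of $\cF$ comes from the layer, and integration in $r$ gives $\frac2\pi\int_0^\pi f(e^{-i\varphi})^2d\varphi$.
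\end{proof}

We can now define the coefficients of Section~2. Let
\[
R_\gamma(\zeta)=\sum_{k=2}^l\kappa_k\gamma^{k-2}\zeta^{k-1}.
\]
Expand the corresponding $A$, $B$ and $\sum\beta_jV_j$ in powers of $\gamma$ up to order $l-2$, and put $\gamma=n^{-1/2}$. This defines $A_n$, $B_n$ and the $P_j$. If $W_j$ is the coefficient of $\gamma^j$ in $W$, then \eqref{eq:W} shows inductively that $(s^2-1)W_j/s$ is a polynomial. Hence $W_j$ and $P_j$ are polynomials. The first two steps give, up to $O(\gamma^3)$,
\[
A=\kappa_3\gamma,\quad B=1+\tfrac12(\kappa_4-\kappa_3^2)\gamma^2,\quad
BW=s-\kappa_3\gamma s^2+(2\kappa_3^2-\kappa_4)\gamma^2s^3 .
\]
Changing the sign of $\gamma$ reflects the measure $m_{R_\gamma}$, so $\cE(R_\gamma)$ and $\cF(R_\gamma)$ are even in $\gamma$. We define $C_j$ and $C_j^*$ as their coefficients of $\gamma^{2j}$. By Lemma~\ref{lem:EF} there are no terms linear in $\kappa_3,\dots,\kappa_l$. Hence $C_j$ and $C_j^*$ involve only $\kappa_3,\dots,\kappa_{2j+1}$, and the same lemma gives the values stated in Theorem~\ref{th:exp}.

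\section{Passage to measures with bounded supports}

Let $G_0$ be the Cauchy transform of $U_0=U\one_{\{|U|\le1/4\}}$. Let $\nu(du)=nu^2\one_{\{|u|>1/4\}}\Pp(U\in du)$; this measure has mass $T$. Then
\begin{equation}\label{eq:Q}
G-G_0=\ve S^{-2}Q,\qquad Q(S)=n\,\E[U;|U|>\tfrac14]+\int\frac{\nu(du)}{S-u}.
\end{equation}
The constant term of $Q$ is at most $4T$ in modulus, so
\begin{equation}\label{eq:Qb}
|Q|\lesssim T(1+1/y),\qquad|\Im Q|\le T/y,\qquad|Q'|\le T/y^2 .
\end{equation}
We have $G_0(1/s)=s+O(\ve s^2)$ for $|s|\le3$. Hence $G_0$ has an inverse $Y(\zeta)=1/\zeta+O(\ve)$ on $|\zeta|\le2$. Put
\[
R_0(\zeta)=n\big(Y(\zeta)-1/\zeta\big),\qquad K_0=K_{R_0}=nY-(n-1)/\zeta .
\]
Thus $R_0$ is the $R$-transform of a sum of $n$ free copies of $U_0$. Control of such transforms on a fixed disc goes back to \cite{BV}; for $l=2$ the next lemma is essentially contained in \cite{MS}.

\begin{lemma}\label{lem:R}
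For $\gamma=n^{-1/2}$ we have $\|R_0-R_\gamma\|\lesssim L_l$. In particular, $\|R_0-R_*\|\lesssim L_2$. The coefficient of $\zeta$ in $R_0$ is $1-T+O(\ve T^2)$.
\end{lemma}

\begin{proof}
We have $n|\E U_0^k-m_k\gamma^k|\lesssim L_l$ for $1\le k\le l$, and $n|\E U_0^k|\lesssim4^{-k}L_l$ for $k>l$. So, on $|s|\le3$, the function $G_0(1/s)$ differs by $O(\ve L_l|s|^2)$ from $M(s)=s+\sum_{k=2}^lm_k\gamma^ks^{k+1}$. Both functions are $s+O(\ve s^2)$. Their inverses on $|\zeta|\le2$ therefore differ by $O(\ve L_l|\zeta|^2)$, and
\[
R_0(\zeta)=\frac n{M^{-1}(\zeta)}-\frac n\zeta+O(L_l)=\gamma^{-1}\tilde R(\gamma\zeta)+O(L_l).
\]
Here $\tilde R$ is the germ, independent of $n$, which the moment--cumulant relation attaches to the sequence $m_1,\dots,m_l,0,0,\dots$. Its first $l$ coefficients are $\kappa_1,\dots,\kappa_l$, and $\gamma^{l-1}\lesssim L_l$. Finally, the coefficient of $\zeta$ in $R_0$ is $n\operatorname{Var}U_0$.
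\end{proof}

\begin{lemma}\label{lem:err}
For $S\in\Omega$ we have $|Q(S)|\lesssim\sqrt T$ and
\[
Z(S)-K_0(G(S))=n\big(S-Y(G(S))\big)=Q(S)(1+O(\ve)).
\]
\end{lemma}

\begin{proof}
Since $\Im F=y\,\E|S-U|^{-2}/|G|^2\le y/t$, the variance of $(S-U)^{-1}$ is $O(\ve|S|^{-2})$. With \eqref{eq:Om} this gives $\E|(S-U)^{-1}-S^{-1}|^2\lesssim\ve|S|^{-2}$, and hence $\int|S-u|^{-2}\nu(du)\lesssim1$. The first claim follows by the Cauchy--Schwarz inequality.

For the second, write $S=Y(G_0(S))$. On the segment from $G_0(S)$ to $G(S)$ we have $Y'=-S^2(1+O(\ve))$. Now use \eqref{eq:Q}.
\end{proof}

\section{Local asymptotic expansion}

\begin{proof}[Proof of Theorem~\ref{th:dens}]
Write $L=L_l$, and let $A,B,W$ and $q$ be the objects of Section~4 for $R=R_0$. For real $x$ put $S=S_n(A+Bx)$ and $G_{\mu_n}(A+Bx)=W(s)$. By \eqref{eq:Om}, $s$ is well defined and continuous in $x$, with $\Im s\le0$, $|s|\le1+o(1)$ and $y\gtrsim|\Im s|$. Put $\xi=B(x-s-1/s)$. By Lemma~\ref{lem:err}, \eqref{eq:W} and \eqref{eq:Qb},
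\begin{equation}\label{eq:xi}
|\xi|\lesssim\min\big(\sqrt L,\ L/|\Im s|\big),\qquad \xi=Q(S)(1+O(\ve))\ \text{ if }y>0 .
\end{equation}
Let $\delta=c_0L^{1/3}$ with a large constant $c_0$. Let $I$ be the interval of those $x=2\cos\vartheta$, $0<\vartheta<\pi$, for which $\sigma:=\sin\vartheta\ge\delta$. Below, $p_n$ and $q$ are evaluated at $A+Bx$.

\emph{The pointwise bound.} For $x\in I$ put $s_0=e^{-i\vartheta}$. Then
\begin{equation}\label{eq:quad}
(s-s_0)(s-\bar s_0)=-s\xi/B,\qquad|s-\bar s_0|\ge\sigma .
\end{equation}
The inequality $|s-s_0|\le\sigma/2$ holds at $x=0$, because $|\xi|\lesssim\sqrt L$. Wherever it holds, $|\Im s|\ge\sigma/2$, and \eqref{eq:xi} and \eqref{eq:quad} give
\begin{equation}\label{eq:ss}
|s-s_0|\lesssim L/\sigma^2 .
\end{equation}
For large $c_0$ this implies $|s-s_0|\le\sigma/4$. By continuity, \eqref{eq:ss} holds on all of $I$. So $|p_n-q|\lesssim L/\sigma^2$ on $I$.

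For $x\notin I$, both roots of $s+1/s=x$ have imaginary part less than $\delta$ in modulus. If $|\Im s|>2\delta$, then $|\xi|\gtrsim|\Im s|^2$, and \eqref{eq:xi} gives $|\Im s|^3\lesssim L$. So $p_n+q\lesssim\delta$ outside $I$.

\emph{The integral bound.} For $x\in I$ put $S_0=Y(W(s_0))$. Then $\Im S_0\asymp\sigma$, and $|S-S_0|\lesssim L/\sigma^2$ by \eqref{eq:ss} and Lemma~\ref{lem:err}. Hence $Q(S)=Q(S_0)+O(L^2/\sigma^4)$. Moreover $W'(s_0)/B=1+O(L_2)$ and $\ve\lesssim L_2$. So \eqref{eq:quad} gives
\[
W(s)-W(s_0)=\frac{s_0Q(S_0)}{2i\sigma}+O\Big(\frac{L_2L}{\sigma^2}+\frac{L^2}{\sigma^5}\Big).
\]
Taking imaginary parts and using $\sigma|\Im Q(S_0)|\lesssim L$, we obtain
\begin{equation}\label{eq:pq}
\sigma|p_n-q|\lesssim|\Re Q(S_0)|+L+L_2L/\sigma+L^2/\sigma^4 .
\end{equation}
We integrate in $\vartheta$ over $\sigma\ge\delta$. The last three terms contribute $O(L)$, since $L_2\log(1/L)\lesssim1$. (For $l=2$ this is clear, and for $l\ge3$ we have $L_2\lesssim n^{-1/2}$ and $\log(1/L)\lesssim\log n$.)

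For the first term, note that $\Re S_0$ is a smooth even function of $\vartheta$. So for $\vartheta\le\pi/2$ and real $u$ we have $\Re S_0-u=a+O(\vartheta^2)$, where $a=Y(W(1))-u$. Consequently
\[
\Big|\Re\frac1{S_0-u}\Big|\lesssim1+\frac{|a|}{a^2+\vartheta^2}.
\]
The integral of the right side is bounded uniformly in $u$. The range $\vartheta\ge\pi/2$ is symmetric. By \eqref{eq:Q}, the first term of \eqref{eq:pq} also contributes $O(L)$.

Thus $\int_I|p_n-q|\,dx\lesssim L$. Outside $I$ the density $q$ has mass $O(\delta^3)=O(L)$. As the total masses agree, the same holds for $p_n$, and $\int_\R|p_n-q|\,dx\lesssim L$.

By Lemmas~\ref{lem:W} and \ref{lem:R}, the quantities $A$, $B$ and $\sum\beta_jV_j$ differ by $O(L)$ from $A_n$, $B_n$ and $1+\sum P_jn^{-j/2}$, uniformly on $[-2,2]$. An affine change of variable with coefficients $O(L)$-close to the identity changes $p_w$ by $O(L)$ in $L_1$, and by $O\big(L/\sqrt{(4-x^2)_++L}\big)$ pointwise. Together with \eqref{eq:q} this proves \eqref{eq:pt} and the upper bound in \eqref{eq:L1}.

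\emph{The lower bound.} For $z\in\C^+$ and $S=S_n(z)$,
\[
\int\log(z-x)\,\mu_n(dx)=n\,\E\log(S-U)-(n-1)\log F(S).
\]
Indeed, both sides have derivative $G_{\mu_n}(z)$ and equal $\log z+o(1)$ as $z\to i\infty$. Let $z$ be close to $[3,4]$, so that $1<\Re S<6$. For $u>\Re S$ we have $\arg(S-u)\ge\pi/2$. For $u\le\Re S$ this function of $u$ is convex, and hence at least $\arg S+uy/|S|^2$. Now $\E U=0$, $\E[1+|U|;U>1]\lesssim\ve$, and $\arg F=\arg S+O(\ve y)$ by \eqref{eq:Om}. Taking imaginary parts and letting $z\to x\in[3,4]$, we get
\[
\pi\mu_n((x,\infty))\ge\tfrac\pi2\,n\,\Pp(U>6)-O(y),\qquad y\lesssim p_n(x).
\]
Integration over $[3,4]$ gives $n\,\Pp(U>6)\lesssim\mu_n((3,\infty))$. The left tail is symmetric. Since $[A_n-2B_n,A_n+2B_n]\subset[-3,3]$, the lower bound in \eqref{eq:L1} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dens}]
Part (i) is the case $l=2$. For (ii) take $l=3$. Since $p_w'\in L_1$, we get
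\[
p_n-p_w=-m_3n^{-1/2}(xp_w+p_w')+o(n^{-1/2})\quad\text{in }L_1,
\]
and $\int|xp_w+p_w'|\,dx=\frac1\pi\int_0^\pi|\cos3\vartheta|\,d\vartheta=2/\pi$. In (iii) the tail condition implies $L_l=O(n^{-\alpha})$, and both directions follow from \eqref{eq:L1}.
\end{proof}

\section{Asymptotic expansion of the free entropy and the free Fisher information}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
We first show that
\begin{equation}\label{eq:cmp}
\begin{aligned}
D(\mu_n)&=\cE(R_0)+n\,\E\Psi(U)-T/2+o(T),\\
\Phi(\mu_n)-1&=\cF(R_0)+n\,\E\Psi^*(U)-T+o(T).
\end{aligned}
\end{equation}
Let $\Sigma=\{S\in\C^+:|S|>2/3\}$, which contains $\Omega$. On $\Sigma$ put $Z_0=K_0\circ G_0=nS-(n-1)/G_0$ and $H_0=(\Im Z_0)_+$. Then
\[
H_0\lesssim y,\qquad|G_0'|=|S|^{-2}(1+O(\ve)),\qquad|\Im G_0|=y|S|^{-2}(1+O(\ve)),
\]
and both $Z$ and $Z_0$ tend to $S+1/S$ pointwise. The substitution $\zeta=G_0(S)$ in \eqref{eq:areaR} shows that $\cE(R_0)$ and $\cF(R_0)+1$ are given by \eqref{eq:areaS} with $H_0,G_0$ in place of $H,G$, the integrals being taken over $\Sigma$. If $T=0$, then $G=G_0$ and \eqref{eq:cmp} is trivial. So let $T>0$.

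By \eqref{eq:Q} and \eqref{eq:Qb}, $y|G-G_0|+y^2|G'-G_0'|\lesssim\ve T/|S|$ on $\Sigma$. In view of \eqref{eq:Om}, replacing $G$ by $G_0$ in \eqref{eq:areaS}, while keeping $H$, changes both integrands by $O(\ve T|S|^{-3})$. Therefore, up to $O(\ve T)$,
\begin{equation}\label{eq:dif}
\begin{aligned}
D(\mu_n)-\cE(R_0)&=\frac2\pi\iint_\Sigma(H-H_0)(H+H_0)|G_0'|^2\,dA,\\
\Phi(\mu_n)-1-\cF(R_0)&=\frac8\pi\iint_\Sigma(H-H_0)\,|\Im G_0|\,|G_0'|^2\,dA .
\end{aligned}
\end{equation}

For $y\ge T$ we have $|Q|\lesssim1$, and hence
\[
Z-Z_0=(n-1)\frac{G-G_0}{GG_0}=Q\,(1+O(\ve)).
\]
For $y<T$ we have $y|H-H_0|\lesssim T^2$. It follows that the function
\[
T^{-1}y\,\big|H-H_0-\one_{\{|S|>1\}}\Im Q\big|
\]
is $O(|S|)$ on $\Sigma$. At a fixed point with $|S|\ne1$ it tends to $0$, because $\Im Z$ and $\Im Z_0$ eventually have the sign of $|S|-1$. Recall also that $y|\Im Q|\le T$. By dominated convergence, the right sides of \eqref{eq:dif} equal, up to $o(T)$,
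\[
\frac4\pi\iint_{|S|>1}h\,\Im Q\,\frac{dA}{|S|^4}\qquad\text{and}\qquad
\frac8\pi\iint_{|S|>1}\frac y{|S|^2}\,\Im Q\,\frac{dA}{|S|^4}.
\]
With $s=1/S$ we have $\Im Q=\int\Im(e_u(s)+s)\,\nu(du)$. So Lemma~\ref{lem:lin} gives \eqref{eq:cmp}.

Let $\gamma=n^{-1/2}$. Both $R_0$ and $R_\gamma$ lie within $O(L_2)$ of $R_*$. Lemmas~\ref{lem:EF} and \ref{lem:R} therefore give
\[
\cE(R_0)=\cE(R_\gamma)+T/2+O(\ve T^2)+O(L_2L_l).
\]
For $l=2$ we have $R_\gamma=R_*$, and the last term is nonnegative by convexity. Finally, $\cE(R_\gamma)=\sum_{2j\le l-1}C_jn^{-j}+O(\gamma^l)$ and $\gamma^l\lesssim L_2L_l$; for $l=2$ we have simply $\cE(R_\gamma)=0$. The same argument applies to $\cF$, with $T$ in place of $T/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Put $T(r)=\E[X^2;|X|>r]$. The tail condition in (i) is equivalent to $T(r)=o(r^{-2\alpha})$, and likewise for $O$. Both $n\E\Psi(U)$ and $n\E\Psi^*(U)$ lie between a positive multiple of $T(2\sqrt n)$ and $T(\sqrt n)$.

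(i) If $l\ge3$, then $L_2L_l=o(n^{-(l-1)/2})=o(n^{-\alpha})$. If $l=2$, the tail condition gives $L_2^2=O(n^{-2\alpha}\log^2n)$. So the tail condition implies the expansions. Conversely, either expansion and Theorem~\ref{th:exp} give
\[
T(2\sqrt n)\le o(n^{-\alpha})+o(1)\,T(\sqrt n/4);
\]
for $l=2$ we use the sign of the $O$-term. By monotonicity, $T(9r)\le o(r^{-2\alpha})+o(1)T(r)$, and iteration yields $T(r)=o(r^{-2\alpha})$. The proof for $O$ is the same.

(ii) Theorem~\ref{th:exp} with $l=2$ and the same iteration show that the tail condition is necessary. Under this condition (i) applies. So the bounds hold if and only if $C_j=0$, respectively $C_j^*=0$, for all $j<\alpha$. By induction on $j$, this means that $\kappa_{j+2}=0$ for $1\le j<\alpha$.

(iii) Here $T\asymp n\Pp(|X|>\sqrt n)$ and $L_2^2=o(T)$. Use the theorem with $l=2$. By regular variation,
\[
n\E\Psi(U)\sim n\Pp(|X|>\sqrt n)\int_1^\infty\Psi'(u)u^{-\beta}du,
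\]
and the integral equals $8/(\beta(\beta^2-4))$. For $\Psi^*$ it equals $8/(\beta^2-4)$.
\end{proof}

\section{Proof of Theorem~\ref{th:exact}}

We now linearize around the semicircle law itself, in a coordinate in which that law produces no error.

\subsection{A change of variable}
Put $S=1/s+\ve s$ for $s\in\Delta$. These points cover $\Omega$, and $y\asymp\eta/r^2$. Let $\tilde V_k(u)=\ve^{k/2}V_k(u/\sqrt\ve)$. Then $\sum_k\tilde V_k(u)s^k=(1-us+\ve s^2)^{-1}$ and $\E\tilde V_1(U)=\E\tilde V_2(U)=0$. Let $k_u(s)$ be the rational function with Taylor series $\sum_{k\ge3}\tilde V_k(u)s^{k-1}$, and put $\Gamma(s)=n\E k_U(s)$. Then
\begin{equation}\label{eq:GZ}
G=s+\ve s^2\Gamma,\qquad Z=s+\frac1s+\frac{t\Gamma}{1+\ve s\Gamma}.
\end{equation}
If $v,v'$ are the roots of $v+\ve/v=u$ with $|v|\ge|v'|$, then $\tilde V_k(u)=\sum_{j=0}^kv^jv'^{\,k-j}$. In particular,
\begin{equation}\label{eq:Vb}
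|\tilde V_k(u)|\le(k+1)\max(|u|,\sqrt\ve)^k .
\end{equation}
For $|u|>1/4$ the root $v$ is real, $|v|=\varrho(u\sqrt n)/\sqrt n>1/5$, and $|\tilde V_k(u)|\lesssim|v|^k$. Partial fractions give
\begin{equation}\label{eq:pf}
k_u=\varpi(v)\,e_v+O(\ve|s|^2),\qquad\varpi(v)=\frac{v^4}{v^2-\ve},
\end{equation}
with a remainder analytic on $|s|\le3$.

Let $\tilde\nu$ be the image of $n\varpi(v)\one_{\{|u|>1/4\}}\Pp(U\in du)$ under $u\mapsto v$. Its mass is $\asymp T$. Put $a=a(v)=(1-1/|v|)_+$. Since $v^{-2}\Psi(v)\asymp a^3$,
\begin{equation}\label{eq:a3}
\int a^3\,d\tilde\nu\lesssim\Lambda_n .
\end{equation}
Also $b_k=n\E\tilde V_k(\bar U)$, where $\bar U=\bar X/\sqrt n$. Passing from $U$ to $\bar U$ replaces $v$ by $\pm1$ when $|v|>1$.

\subsection{The size of the perturbation}
There is $k_0\ge3$ such that $|b_{k_0}|\gtrsim n^{1-k_0/2}$. Indeed, if all moments are finite, then $\E V_{k_0}(X)\ne0$ for some $k_0$, because $\mu\neq\mu_w$ and $\mu_w$ is determined by its moments. Otherwise $\E V_{k_0}(\bar X)\to\infty$ for some even $k_0$. Fix an even $J>k_0$ and put
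\[
\theta=T+\sum_{k=3}^J|b_k| .
\]
By \eqref{eq:Vb}, $b_k\to0$ for each fixed $k\ge3$. Hence $\theta\to0$, $\log(1/\theta)\lesssim\log n$ and $n^{1-J/2}=o(\theta)$.

Below, $d\in(0,1/2)$ is a small fixed number and $m=\tilde\nu(\{|v|>1-d\})$. Implied constants do not depend on $d$, whereas $o(\cdot)$ refers to $n\to\infty$ with $d$ fixed.

\begin{lemma}\label{lem:size}
{\rm(i)} $\Gamma=\Gamma_0+\int e_v\,d\tilde\nu$, where $\Gamma_0$ is analytic and $|\Gamma_0|\lesssim\theta|s|^2$ on $|s|\le3$.

{\rm(ii)} $|b_k|\lesssim m+\theta(1-d)^k\lesssim\theta$ for all $k\ge3$.

{\rm(iii)} $\theta^2\lesssim\Lambda_n\to0$ and $\limsup m^2/\Lambda_n\lesssim1/\log(1/d)$.
\end{lemma}

\begin{proof}
Since $\tilde V_J(u)\ge u^J/2-O(\ve^{J/2})$, we have
\begin{equation}\label{eq:UJ}
n\E\bar U^J\lesssim|b_J|+n^{1-J/2}\lesssim|b_J|+|b_{k_0}| .
\end{equation}
Put $b_k^0=n\E[\tilde V_k(U);|U|\le1/4]$. For $k\le J$ we have $b_k^0=b_k+O(T)$. For $k>J$ we use \eqref{eq:Vb} and \eqref{eq:UJ}. In both cases $|b_k^0|\lesssim\theta(k+1)4^{-k}$. With \eqref{eq:pf} this gives (i), and with $|\tilde V_k(u)|\lesssim|v|^k$ it gives (ii). In particular, $\Lambda_n\lesssim\theta\to0$.

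For fixed $k$ and large $n$, the $k$th term of the series in $\Lambda_n$ is $b_k^2/(2k)$. Also $n\E[U^2;|U|>3]\lesssim\Lambda_n$. So \eqref{eq:UJ} gives $T\lesssim n\E\bar U^J+\Lambda_n\lesssim\sqrt{\Lambda_n}$, and hence $\theta^2\lesssim\Lambda_n$.

Let $k$ be even, $J\le k\le1/d$. Then $\tilde V_k\ge-(k+1)\ve^{k/2}$ everywhere, and $\tilde V_k(\bar U)\ge(1-d)^k\ge1/4$ when $|v|>1-d$. Therefore
\[
m\lesssim n\Pp(|v|>1-d)+\Lambda_n\lesssim|b_k|+o(\sqrt{\Lambda_n}).
\]
Square this inequality, divide by $k$, and sum over these $k$. This gives the last assertion.
\end{proof}

\subsection{Linearization}
Put $f=t\Im\Gamma$. By \eqref{eq:ker} and Lemma~\ref{lem:size}(i), we have the one-sided bound $f\le O(\theta\eta)$. In particular, $(h+f)_+\lesssim y$.

\begin{lemma}\label{lem:red}
$\displaystyle D(\mu_n)=\frac2\pi\iint_\Delta\big((h+f)_+^2-h_+^2\big)\,dA+o(\Lambda_n)$.
\end{lemma}

\begin{proof}
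Put $\Gamma_1=(s^2\Gamma)'$. In the coordinate $s$, the first formula in \eqref{eq:areaS} reads
\[
D(\mu_n)=\frac2\pi\iint_\Delta\big(H^2|1+\ve\Gamma_1|^2-h_+^2\big)\,dA .
\]
Let $M=\theta+\int|1-vs|^{-1}d\tilde\nu$. We have
\begin{equation}\label{eq:der}
|(s^2e_v)'|\lesssim r^2\Big(1+\frac1{|1-vs|}+\frac{|v|r}{|1-vs|^2}\Big).
\end{equation}
Together with \eqref{eq:ker} this gives $|\Gamma|\lesssim rM$, $y|\Gamma_1|\lesssim M$ and $yM\lesssim\theta/r$. Consider
\[
N=H^2|1+\ve\Gamma_1|^2-(h+f)_+^2-2\ve h_+^2\Re\Gamma_1 .
\]

On $\{y\ge\theta\}$ we have $rM\lesssim1$. So \eqref{eq:GZ} gives $|H-(h+f)_+|\lesssim\ve r^3M^2$ and $|H-h_+|\lesssim M$. Hence $|N|\lesssim\ve M^2$. The integral of $|1-vs|^{-2}$ over this set is $O(\log(1/\theta))$, uniformly in $|v|\ge1/5$. Indeed, where $|1-vs|<1/2$ we have $r\asymp1/|v|$ and $|1-vs|\ge|v|\eta\gtrsim\theta/|v|$. By Minkowski's inequality, $|N|$ has integral $O(\ve\theta^2\log n)=o(\theta^2)$ over $\{y\ge\theta\}$.

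On $\{y<\theta\}$ we have $|N|\lesssim\theta^2+\ve\theta/r$, since $|1+\ve\Gamma_1|\lesssim1$ on $\Omega$ by \eqref{eq:Om}. Here $\sin\varphi\lesssim\theta r$, so this set contributes $O(\theta^3+\ve\theta^2)=o(\theta^2)$.

It remains to bound $\ve\iint h_+^2\Re\Gamma_1\,dA$. On each circle, $h_+^2$ is a multiple of $\sin^2\varphi$, which is orthogonal to $\cos j\varphi$ for $j\ge3$. So $\Gamma_0$ contributes nothing, and neither does $e_v$ on the circles $r<1/|v|$. For $1/|v|<r<1$, \eqref{eq:ker} and \eqref{eq:der} give $h^2|(s^2e_v)'|\lesssim(1-r)^2$. The term in question is therefore $O(\ve\int a^3d\tilde\nu)=o(\Lambda_n)$, by \eqref{eq:a3}.
\end{proof}

Write $(h+f)_+^2-h_+^2=2h_+f+\cB(h,f)$. By Lemmas~\ref{lem:lin} and \ref{lem:size}(i),
\[
\frac4\pi\iint_\Delta h_+f\,dA=t\int v^{-2}\Psi(v)\,d\tilde\nu=(1+O(\ve))\,n\,\E\Psi\Big(\frac{\varrho(X)}{\sqrt n}\Big).
\]
It remains to compare $\frac2\pi\iint_\Delta\cB\,dA$ with the series in $\Lambda_n$.

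\subsection{The quadratic term}
For $h>0$ we have $\cB=f^2$ if $f\ge-h$, and $\cB=-2hf-h^2$ if $f\le-h$. Consequently:
\begin{itemize}
\item $0\le\cB\le f^2$, and $\sqrt\cB$ is $1$-Lipschitz in $f$;
\item $\partial_f\cB\ge-2h$ everywhere, and $\partial_f\cB\le2h$ for $f\le h$.
\end{itemize}
Let $\delta=(c_0\theta)^{1/3}$ with a large constant $c_0$. We split $\Delta$ into three regions.

\emph{The region $r\ge1$.} Here $\cB=(h+f)_+^2\lesssim\theta^2$, and $\cB$ vanishes unless $r-1\lesssim\theta$. The contribution is $O(\theta^3)$.

\emph{The region $1-\delta<r<1$.} Write $f=f_1+f_2$, where
\[
f_2=-t\,\one_{\{\sin\varphi<\delta\}}\int_{|v|>1-d}\frac{\eta\,d\tilde\nu}{|1-vs|^2}\le0 .
\]
Then $\cB\le f_1^2+2h|f_2|$. By \eqref{eq:ker},
\[
|f_1|\lesssim\frac\theta d+\frac{m\,\one_{\{\sin\varphi\ge\delta\}}}{\sin\varphi},\qquad
\frac{h\eta}{|1-vs|^2}\le1-r^2 .
\]
So the contribution is $O(\delta\theta^2/d^2+m^2+m\delta^3)=O(m\theta)+o(\theta^2)$.

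\emph{The region $r\le1-\delta$.} Let $\|\cdot\|$ be the $L_2$ norm on this region, and put
\[
\bar f=t\Im\big(n\E k_{\bar U}(s)\big)=t\Im\sum_{k\ge3}b_ks^{k-1}.
\]
By Lemma~\ref{lem:size}(ii), $|\bar f|\lesssim\theta\eta/(1-r)^2$. So $|\bar f|\le h$ if $c_0$ is large. Moreover,
\[
\frac2\pi\|\bar f\|^2=t^2\sum_{k\ge3}\frac{b_k^2(1-\delta)^{2k}}{2k}.
\]
For $k\le1/\delta$ and large $c_0$ we have $|b_k|\le k^{-3}$. Hence the last sum differs from the series in $\Lambda_n$ by at most a constant times
\[
\delta\sum_{k\le1/\delta}b_k^2+\sum_{k>1/\delta}\Big(\frac{b_k^2e^{-2k\delta}}k+\frac{|b_k|}{k^4}\Big)\lesssim m\theta+o(\theta^2),
\]
again by Lemma~\ref{lem:size}(ii). In particular, $\|\bar f\|^2\lesssim\Lambda_n$.

We must still pass from $\bar f$ to $f$. By \eqref{eq:pf},
\[
f-\bar f=t\int_{|v|>1}\Im\Big(e_v-\frac{\varpi(1)}{\varpi(v)}\,e_{\operatorname{sign}v}+O(\ve)\Big)d\tilde\nu .
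\]
Fix $\sigma\in(0,1)$, and separate the neighbourhoods of the poles by writing $f-\bar f=f_3+f_4$, where
\[
f_3=-t\int_{|v|>1}\one_{\{|1-vs|<\sigma a\}}\frac{\eta\,d\tilde\nu}{|1-vs|^2}\le0 .
\]
The disc $|1-vs|<\sigma a$ has area at most $\pi\sigma^2a^2$, and $1-r\le2a$ on it. So $\iint h|f_3|\,dA\lesssim\sigma^2\Lambda_n$ by \eqref{eq:a3}. Since $|\bar f|\le h$, the properties of $\cB$ give $|\cB(h,\bar f+f_3)-\bar f^2|\le2h|f_3|$. Thus
\begin{equation}\label{eq:f3}
\big\|\sqrt{\cB(h,\bar f+f_3)}\big\|^2=\|\bar f\|^2+O(\sigma^2\Lambda_n).
\end{equation}

To bound $f_4$, consider $v>1$; the case $v<-1$ is symmetric. Since $|1-\varpi(1)/\varpi(v)|\lesssim a$, the integrand of $f_4$ is at most a constant times
\[
1+\frac a{|1-s|}+\Big|\frac{s\,\one_{\{|1-vs|\ge\sigma a\}}}{1-vs}-\frac s{1-s}\Big| .
\]
The second term has norm $O\big(a\sqrt{\log(1/\delta)}\big)=O\big(\sqrt{a/\delta}\big)$. For $|1-s|\ge8a$ the third term is $O(a|1-s|^{-2})$, which has bounded norm on that set. For $|1-s|<8a$ it is at most $(\sigma a)^{-1}+|1-s|^{-1}$, which has norm $O\big(\sigma^{-1}+\sqrt{\log(1+8a/\delta)}\big)$ on that set. So the integrand has norm
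\[
\lesssim\sigma^{-1}+\sqrt{a/\delta}\lesssim\sigma^{-1}+\sigma^2(a/\delta)^{3/2}.
\]
By the inequalities of Minkowski and Cauchy--Schwarz, \eqref{eq:a3} and $T\lesssim\delta^3$,
\begin{equation}\label{eq:f4}
\|f_4\|\lesssim\frac m\sigma+\sigma^2\Big(\frac T{\delta^3}\int a^3\,d\tilde\nu\Big)^{1/2}\lesssim\frac m\sigma+\sigma^2\sqrt{\Lambda_n}.
\end{equation}
By the Lipschitz property, $\|\sqrt{\cB(h,f)}\|$ differs from $\|\sqrt{\cB(h,\bar f+f_3)}\|$ by at most $\|f_4\|$.

We combine Lemma~\ref{lem:red}, the three regions, \eqref{eq:f3}, \eqref{eq:f4} and $\theta^2\lesssim\Lambda_n$. This gives
\[
|D(\mu_n)-\Lambda_n|\lesssim\sigma^2\Lambda_n+\frac{m\sqrt{\Lambda_n}}\sigma+\frac{m^2}{\sigma^2}+o(\Lambda_n),
\]
with a constant independent of $d$ and $\sigma$. Divide by $\Lambda_n$ and let $n\to\infty$. Then let $d\to0$, using Lemma~\ref{lem:size}(iii), and finally let $\sigma\to0$. This proves Theorem~\ref{th:exact}.\qed

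\begin{thebibliography}{99}

\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields \textbf{103} (1995), 215--222.

\bibitem{Bi} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze, \emph{Rate of convergence and Edgeworth-type expansion in the entropic central limit theorem}, Ann. Probab. \textbf{41} (2013), 2479--2512.

\bibitem{CG13} G. P. Chistyakov and F. G\"otze, \emph{Asymptotic expansions in the CLT in free probability}, arXiv:1109.4844.

\bibitem{CG11} G. P. Chistyakov and F. G\"otze, \emph{Rate of convergence in the entropic free CLT}, arXiv:1112.5087.

\bibitem{CG17} G. P. Chistyakov and F. G\"otze, \emph{Edgeworth-type expansion in the entropic free CLT}, arXiv:1701.04352.

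\bibitem{GR} F. G\"otze and A. Reshetenko, \emph{Asymptotic expansions in free limit theorems}, arXiv:1408.1360.

\bibitem{HP} F. Hiai and D. Petz, \emph{The Semicircle Law, Free Random Variables and Entropy}, Amer. Math. Soc., Providence, 2000.

\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{Ma} H. Maassen, \emph{Addition of freely independent random variables}, J. Funct. Anal. \textbf{106} (1992), 409--438.

\bibitem{MS} M. Maejima and N. Sakuma, \emph{The Berry--Esseen estimate in the free central limit theorem}, arXiv:2608.05866.

\bibitem{Vo85} D. Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 556--588.

\bibitem{Vo93} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. \textbf{155} (1993), 71--92.

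\bibitem{Wa} J.-C. Wang, \emph{Local limit theorems in free probability theory}, Ann. Probab. \textbf{38} (2010), 1492--1506.

\end{thebibliography}

\end{document}
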